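# On the Rate and Reliability of Multi-Source Multi-Relay Cooperative Wireless Networks with One-Bit Relays: A Phase Transition at −9 dB

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many relays a cooperative network needs to deliver the bits of $n$ sources to a destination. Every node transmits one binary symbol, every link is noisy, and each receiver knows only its own incoming channels. Relays may overhear one another and use arbitrary encoding functions. For every symmetric link whose log-likelihood ratio $\ell$ satisfies $0<\mathbb E|\ell|<\infty$, the answer is
$$n\int_1^n\frac{dT}{T\,\mathbb E\min\{e^{|\ell|},T\}}.$$
For Rayleigh fading with average signal-to-noise ratio $\gamma$, three conclusions follow: i) the number of relays is $\Theta(n)$ if $\gamma>1/8$, $\Theta(n\ln\ln n)$ if $\gamma=1/8$, and $\Theta(n\ln n)$ if $\gamma<1/8$; ii) above this threshold, the best error probability at a sufficiently small constant rate is $\exp(-\Theta(n^{1-\nu}))$, where $\nu=(\sqrt{1+1/\gamma}-1)/2$; and iii) if fading, soft decisions, or overhearing is removed, the rate tends to zero at every $\gamma$. The same threshold decides whether the $\ln\ln n$ transmissions per node of Gallager's broadcast protocol can be reduced to a constant.

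## I. Introduction

Relays make a wireless network more reliable, but each relay transmission takes a time-slot away from the sources. Network Coding (NC) is meant to recover this loss by letting one transmission protect many sources. The obstacle is error propagation: the more noisy bits a relay mixes, the less reliable its output is. The basic question is whether a network can keep a positive rate and vanishing error probability as it grows, and how much Channel State Information (CSI) this requires.

Earlier work falls into two categories. The first fixes the network and lets the Signal-to-Noise Ratio (SNR) grow. The second fixes the noise and lets the network grow. The closest results are as follows: i) Di Renzo, Iezzi, and Graziosi [1] study relays that forward fixed binary combinations of hard decisions. They find that the diversity order equals the separation vector of the code if the destination knows all channels, and that an unweighted decoder loses about half of it; ii) their sequel [2] notes that relays could profit from hearing other relays, and leaves this option unanalyzed; iii) adaptive schemes limit error propagation by detecting errors or tracking link quality [3], [4]; iv) for El Gamal's noisy broadcast problem [5], Gallager [6] collects $n$ bits over Binary Symmetric Channels (BSCs) with $O(\ln\ln n)$ transmissions per node; v) Goyal, Kindler, and Saks [7] prove this optimal. Their bound for generalized noisy decision trees also implies that $\Omega(n\ln n)$ relays are needed over BSCs if each source transmits once; and vi) other topologies and erasure links are treated in [8] and [9], the latter reaching $O(\log^*n)$ rounds.

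The first category says nothing about large networks at a given SNR. The second uses links that lack the graded, unbounded soft information of a fading receiver. To our knowledge, the order of the optimal rate was not known for Rayleigh or even Gaussian links. The contributions of this paper are: i) matching bounds on the number of relays, over all relay and destination strategies, for every binary-input symmetric channel with $0<\mathbb E|\ell|<\infty$ (Theorem 1); ii) for Rayleigh fading, the order of the number of relays for every SNR and every target error probability, with a phase transition at $\gamma=1/8$ (Theorem 2); iii) a comparison with two-hop protocols, showing that above the threshold overhearing can replace network CSI (Proposition 5); and iv) the same threshold in Gallager's setting (Proposition 6).

Several ingredients have precedents. Our relay encoder is a periodic one-bit quantizer of a random projection [10], with the random-phase identity of [11]. It is used for mean estimation with side information, as in [12]. Our converse compares an input with its neighbors, as in [7], and uses the orthogonality argument of [13], [14]. That argument is normally applied with a finite chi-square divergence, which is exactly what fails above our threshold. The new elements are an unbiased soft correction that becomes more accurate as the network's estimates improve, and a potential function showing that no protocol improves faster. Tails of private likelihood ratios also govern the efficiency of social learning about a single bit [15], through a different criterion.

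Section II gives the model, and Section III the relay and receiver design. Section IV proves achievability and converse bounds. Section V derives the main theorems and their consequences, and Section VI concludes. Five lemmas are proved in the Appendix.

## II. System Model

### A. Broadcasting and Relaying Phases

There are $n$ sources, $N$ relays, and one silent destination. Source $i$ holds $x_i\in\{\pm1\}$, and $x$ is uniform. In the broadcasting phase, each source transmits its bit once. In the relaying phase, relays $q=1,\dots,N$ transmit one symbol $B_q\in\{\pm1\}$ each, in this order. The symbol $B_q$ is an arbitrary, possibly randomized, function of what relay $q$ has received from the sources and the earlier relays. The rate is $n/(n+N)$.

Every reception passes through an independent copy of one binary-input symmetric channel. Let $\ell$ be the Log-Likelihood Ratio (LLR) of a reception of $+1$. A reception of $b$ then has LLR distributed as $b\ell$, and we identify a reception with this sufficient statistic. We assume throughout that
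$$0<\mathbb E|\ell|<\infty .$$
A hard decision errs with probability $P_b\in(0,1/2)$, and we put $\beta=1-2P_b$.

Let $N^*(n,\varepsilon)$ be the least $N$ for which the destination can recover all of $x$ with error probability at most $\varepsilon$. We take $0<\varepsilon\le1/2$ and $n$ larger than a constant. All constants, including those implied by $\asymp$, $O$, and $\Theta$, depend only on the channel. The letters $c,C$ denote positive constants that may change between occurrences. We write $x^{(i)}$ for $x$ with coordinate $i$ flipped, and $D(\cdot\|\cdot)$ for relative entropy.

### B. Link Parameters

Define
$$J(T)=\mathbb E\min\{e^{|\ell|},T\}\quad(T\ge1),\qquad \Lambda(n)=\int_1^n\frac{dT}{T\,J(T)}. \tag{1}$$
The function $J$ is nondecreasing, $1\le J(T)\le T$, and $J(aT)\le aJ(T)$ for $a\ge1$.

Let $\mu$ be the law of the soft bit $z=\tanh(\mathrm{LLR}/2)$ under a uniform input. It is symmetric, and the law of $z$ given input $\pm1$ is $(1\pm z)\mu$. We denote the corresponding expectations by $\mathbb E_\pm$. For $0<p\le1/2$, put
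$$K(p)=\int\frac{4z^2\,d\mu}{1+(1-2p)z},\qquad \varphi_p(z)=p-\frac{2z}{K(p)\,(1+(1-2p)z)}. \tag{2}$$
Lemma 1 shows that $K(p)\asymp J(1/p)$, $\mathbb E_+\varphi_p=0$, and $\mathbb E_-\varphi_p=1$.

Our main example is Binary Phase Shift Keying over Rayleigh fading, with each gain known only to its receiver. The instantaneous SNR $G$ is exponential with mean $\gamma$, and given $G$ we have $\ell\sim\mathcal N(4G,8G)$. Hence
$$\mathbb Ee^{s\ell}=\frac1{1-4\gamma s(1+s)}=\frac{\nu(1+\nu)}{(\nu-s)(1+\nu+s)},\qquad \nu=\frac{\sqrt{1+1/\gamma}-1}{2}.$$
Thus $\ell$ is a difference of independent exponential variables with rates $\nu$ and $1+\nu$. For $t\ge0$,
$$\Pr\{\ell>t\}=\frac{1+\nu}{1+2\nu}e^{-\nu t},\qquad \Pr\{\ell<-t\}\le e^{-t}\Pr\{\ell>t\}. \tag{3}$$
Since $J(T)=1+\int_0^{\ln T}e^t\Pr\{|\ell|>t\}\,dt$, and $\nu=1$ exactly when $\gamma=1/8$,
$$\big(J(T),\Lambda(n)\big)\asymp\begin{cases}(T^{1-\nu},\,1),&\gamma>1/8,\\ (1+\ln T,\ \ln\ln n),&\gamma=1/8,\\ (1,\ \ln n),&\gamma<1/8.\end{cases} \tag{4}$$

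## III. Relay and Receiver Design

The relays transmit in consecutive groups. We call the destination and all relays that have not yet transmitted *listeners*. Each listener keeps its own estimate of $x$ and updates it after each group. Different listeners need not agree.

Estimates are computed from relay transmissions only. A relay uses its receptions of the sources for the first time in its own slot. Given $x$, these receptions are therefore independent of all estimates held when its group begins.

The code consists of random variables known to all nodes. Our error bounds hold for every $x$, on average over the code. Since $x$ is uniform, some fixed code then does at least as well.

Suppose that all estimates have at most $pn$ errors. A group of $m$ relays proceeds as follows, with $\alpha^2=K(p)/(1000n)$.

*Step 1 (correction).* Relay $q$ has an estimate $y_q$ and soft bits $z_{qi}$ from the sources. It forms the real vector
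$$u_{qi}=y_{qi}\big(1-2\varphi_p(y_{qi}z_{qi})\big).$$

*Step 2 (encoding).* The code supplies independent uniform $r_q\in\{\pm1\}^n$ and $\theta_q\in[0,2\pi)$. The relay transmits a random sign $B_q$ with mean
$$\sin(\alpha\langle r_q,u_q\rangle+\theta_q). \tag{5}$$

*Step 3 (combining).* A listener with estimate $y$ makes a hard decision $\hat B_q$ on each symbol and computes
$$V_q=\frac{2}{\alpha\beta}\hat B_q\cos(\alpha\langle r_q,y\rangle+\theta_q)\,r_q,\qquad s=y+\frac1m\sum_qV_q. \tag{6}$$
Its new estimate is the coordinatewise sign of $s$.

Step 1 makes $u_q$ unbiased for $x$, with mean squared error $O(n/J(1/p))$. Step 3 cancels what the relay and the listener have in common, so only this error and their few disagreements act as noise.

**Proposition 1.** There are constants $c_0,C_0$ with the following property. Let $0<p'<p\le1/2$ satisfy
$$np^2J(1/p)\ge C_0,\qquad m\ge\frac{C_0\,n\ln(1/p')}{J(1/p)}.$$
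Fix $x$ and any estimates with at most $pn$ errors each. Then the new estimate of a given listener has more than $p'n$ errors with probability at most $\exp(-c_0\,p'mJ(1/p))$.

*Proof.* Write $K=K(p)$ and $\varphi=\varphi_p$. By Lemma 1(a), $pK\le2$, and $np^2K\ge1$ if $C_0$ is large.

The product $y_{qi}z_{qi}$ is distributed as the soft bit of $+1$ if $y_{qi}=x_i$, and of $-1$ otherwise. By Lemma 1(b), $u_q$ has independent coordinates and mean $x$. Put $\Delta=u_q-y$. The estimates $y_q$ and $y$ differ in at most $2pn$ places, so Lemma 1(b) gives
$$\mathbb E\|\Delta\|^2\le8n(\mathbb E_+\varphi^2+p\,\mathbb E_-\varphi^2)+16pn\le\frac{64n}K,\qquad |\Delta_i|\le\frac8{pK},\qquad \mathbb E\Delta_i^2\le\frac{32}{pK}.$$
Hence $\alpha^2\mathbb E\|\Delta\|^2\le1/10$ and $\alpha^2\mathbb E|\Delta_i|^3\le0.256/(np^2K)\le3/10$. Lemma 2(a) applies and gives $x_i\mathbb Es_i\ge1/2$ for all $i$.

Let $j=\lfloor p'n\rfloor+1$. If the update fails, some set $A$ of $j$ indices has $\sum_{i\in A}x_is_i\le0$, which is at least $j/2$ below the mean. The $V_q$ are independent, and
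$$\Big|\sum_{i\in A}x_iV_{qi}\Big|\le\frac2{\alpha\beta}\Big|\sum_{i\in A}x_ir_{qi}\Big|.$$
By Lemma 2(b) and Chernoff's bound, this event has probability at most $\exp(-mj\alpha^2\beta^2/128)$. There are at most $(e/p')^j$ choices of $A$. Since $\alpha^2\asymp J(1/p)/n$ and $j\ge p'n$, the claim follows for large $C_0$. ∎

## IV. Performance Analysis

### A. Achievability

We use two elementary devices.

*Initialization.* Assign $R$ relays to each source and let them forward their hard decisions. A listener takes a majority of its hard decisions on these symbols. Its errors are independent across sources, each with probability at most $e^{-R\beta^4/2}$. For a large constant $R$, it has at most $n/16$ errors except with probability $e^{-n}$.

*Repetition.* Suppose that one of our protocols uses $N_0$ relays and has error probability at most $\varepsilon_0\le1/16$ for every $x$. For $\varepsilon<\varepsilon_0$, run $t=\lceil4\ln(1/\varepsilon)/\ln(1/\varepsilon_0)\rceil$ copies on disjoint relays and take a majority. The copies are independent given $x$, so the error probability is at most $2^t\varepsilon_0^{t/2}\le\varepsilon$. Thus
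$$N^*(n,\varepsilon)\le5N_0\,\frac{\ln(1/\varepsilon)}{\ln(1/\varepsilon_0)}. \tag{7}$$

**Proposition 2.** For every channel,
$$N^*(n,\varepsilon)\le Cn\Big[\Lambda(n)+\frac{\ln(1/\varepsilon)}{J(n^{1/4})}\Big].$$

*Proof.* First let $\varepsilon\ge\varepsilon_0:=\exp(-n^{1/3})$. Initialize, and put $p_0=1/16$ and $p_{k+1}=p_k^2$. As long as $p_k>n^{-1/4}$, apply Proposition 1 with $(p,p')=(p_k,p_{k+1})$ and
$$m_k=\Big\lceil\frac{2C_0\,n\ln(1/p_k)}{J(1/p_k)}\Big\rceil\le Cn\int_{p_k^{-1/2}}^{p_k^{-1}}\frac{dT}{TJ(T)}.$$
The intervals of integration do not overlap, so $\sum_km_k\le Cn\Lambda(n)$. Each group fails for a given listener with probability at most $\exp(-c\sqrt n)$.

Finish with $p=n^{-1/4}$, $p'=1/(2n)$, and $m=\lceil Cn\ln(n/\varepsilon)/J(n^{1/4})\rceil$. This group leaves the destination with no errors, except with probability $\varepsilon/2$. The number of listeners is polynomial in $n$, so all earlier failures together have probability at most $\varepsilon_0/2$. The stated count follows because $\ln n/J(n^{1/4})\le4\Lambda(n)$ and $\Lambda(n)\ge1/2$.

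For $\varepsilon<\varepsilon_0$, use (7) and $\Lambda(n)\le\ln n\le n^{1/3}/J(n^{1/4})$. ∎

For Rayleigh fading above the threshold, the dependence on $\varepsilon$ can be improved. When very few errors remain, a relay rarely has strong evidence against its estimate. It is then better to raise a rare alarm and let other relays forward the pattern of alarms. Lemma 3 implements this.

**Proposition 3.** For Rayleigh fading with $\gamma>1/8$,
$$N^*(n,\varepsilon)\le C\big(n+n^\nu\ln(1/\varepsilon)\big).$$

*Proof.* Put $\tau=n^{1-\nu}$. By (7), it suffices to reach error probability $e^{-\tau}$ with $O(n)$ relays. We use $O(\ln n)$ stages, each failing for a given listener with probability at most $e^{-2\tau}$, and then take a union bound. Recall that $J(1/p)\asymp p^{\nu-1}$.

Let $p_*=C_1n^{-1/(1+\nu)}$, with $C_1$ so large that the first condition of Proposition 1 holds for $p\ge p_*$. Let $k_0$ be the largest power of two not exceeding $n^{\nu(1-\nu)/(1+\nu)}$. After initialization, proceed as follows.

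i) For $p=1/16,1/32,\dots$, as long as $p>p_*$, apply Proposition 1 with $p'=p/2$ and
$$m=\big\lceil C\big(np^{1-\nu}\ln(1/p)+\tau p^{-\nu}\big)\big\rceil.$$
The failure exponent is at least $cmp^\nu\ge2\tau$. The group sizes sum to $O(n+\tau p_*^{-\nu})=O(n)$.

ii) Apply Proposition 1 with $p=p_*$, $p'=k_0/n$, and $m=\lceil Cn\rceil$. Since $k_0J(1/p_*)\asymp\tau$, the failure exponent is at least $2\tau$ for large $C$.

iii) Apply Lemma 3 for $k=k_0,k_0/2,\dots,1$. This uses $\sum_kO(nk^{-\nu})=O(n)$ relays and leaves no errors. ∎

### B. Converse

**Proposition 4.** For every channel,
$$N^*(n,\varepsilon)\ge cn\Big[\Lambda(n)+\frac{\ln(1/\varepsilon)}{J(n)}\Big].$$

*Proof.* Fix any shared randomness, and reveal all relay symbols to the destination without noise. Let $\mathcal F_q$ be generated by $B_1,\dots,B_q$ and the destination's receptions of the sources.

Average over the private coins of relay $q$ and the noise in its receptions of earlier relays. Then $B_q$ is drawn from a kernel that depends only on $B_1,\dots,B_{q-1}$ and the relay's receptions of the sources. Given $x$ and $\mathcal F_{q-1}$, these receptions are independent and have their original laws. Lemma 4 therefore applies conditionally on $\mathcal F_{q-1}$. We use its notation $g_x$ for the law of $B_q$ and $a_i(x)$ for the share of coordinate $i$. Since $B_q$ is binary, $\sum_ia_i(x)\le1$.

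Let $p_{i,q}\le1/2$ be the smaller posterior probability of $x_i$ given $\mathcal F_q$ and all other bits $x_{-i}$. Define
$$\lambda_{i,q}=-\ln\big(4p_{i,q}(1-p_{i,q})\big),\qquad \Psi(\lambda)=\int_0^\lambda\frac{ds}{J(\min\{e^s,n\})}.$$
The function $\Psi$ is increasing, concave, and 1-Lipschitz. Moreover,
$$\Psi(\ln(n/\varepsilon))=\Lambda(n)+\frac{\ln(1/\varepsilon)}{J(n)}.$$
We show that each relay increases $\sum_i\mathbb E\Psi(\lambda_{i,q})$ by at most a constant.

Condition on $\mathcal F_{q-1}$ and $x_{-i}$, and write $p=p_{i,q-1}$ and $\lambda=\lambda_{i,q-1}$. Let $g,a$ correspond to the more likely value of $x_i$, and $g',a'$ to the other value. Put $\bar g=(1-p)g+pg'$. Bayes' rule and convexity give
$$\mathbb E[\lambda_{i,q}]-\lambda=D(\bar g\|g)+D(\bar g\|g')\le(1-p)D(g\|g')+pD(g'\|g). \tag{8}$$
Let $w=\max\{p,1/n\}$. Apply Lemma 4(b) to the first divergence with weight $w$, and to the second with weight $1/2$. Since $p\le w$ and $a'\le1$, the right side of (8) is at most
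$$CJ(1/w)(a+wa')\le C'J(1/w)\big[(1-p)a+pa'+1/n\big].$$
We have $e^\lambda\ge1/(4p)$, so $J(1/w)\Psi'(\lambda)\le4$. Concavity now gives
$$\mathbb E\big[\Psi(\lambda_{i,q})-\Psi(\lambda_{i,q-1})\mid\mathcal F_{q-1},x_{-i}\big]\le C\big(\mathbb E[a_i(x)\mid\mathcal F_{q-1},x_{-i}]+1/n\big).$$

Take expectations and sum over $i$ and $q$. Initially, $\lambda_{i,0}$ is distributed as $2\ln\cosh(\ell/2)\le|\ell|$. Therefore
$$\sum_i\mathbb E\Psi(\lambda_{i,N})\le n\,\mathbb E|\ell|+CN.$$
By Lemma 5, the left side is at least $\frac n{24}[\Psi(\ln(n/\varepsilon))-\ln48]$. Hence
$$N\ge cn\Psi(\ln(n/\varepsilon))-Cn. \tag{9}$$

Finally, the direct receptions alone identify $x$ with probability at most $(1-P_b)^n$. Adding $N$ binary symbols multiplies this probability by at most $2^N$. Thus $2^N(1-P_b)^n\ge1/2$, which gives $N\ge cn$. This absorbs the last term of (9). ∎

## V. Analysis of Rate and Reliability

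**Theorem 1.** For every binary-input symmetric channel with $0<\mathbb E|\ell|<\infty$, uniformly for $1/n\le\varepsilon\le1/2$,
$$N^*(n,\varepsilon)\asymp n\int_1^n\frac{dT}{T\,\mathbb E\min\{e^{|\ell|},T\}}.$$
In particular, a positive rate with vanishing error probability is achievable if and only if this integral converges as $n\to\infty$.

*Proof.* Combine Propositions 2 and 4, using $\ln n/J(n^{1/4})\le4\Lambda(n)$. ∎

**Theorem 2.** For Rayleigh fading with average SNR $\gamma$, uniformly for all $0<\varepsilon\le1/2$,
$$N^*(n,\varepsilon)\asymp\begin{cases}n+n^{\nu}\ln(1/\varepsilon),&\gamma>1/8,\\[2pt] n\ln\ln n+\dfrac{n\ln(1/\varepsilon)}{\ln n},&\gamma=1/8,\\[6pt] n\ln(n/\varepsilon),&\gamma<1/8.\end{cases}$$
Consequently, for $N\ge Cn\Lambda(n)$ the least error probability $P_e^*$ satisfies $-\ln P_e^*\asymp Nn^{-\nu}$, $N\ln n/n$, and $N/n$, respectively.

*Proof.* The lower bounds follow from Proposition 4 and (4). For $\gamma>1/8$, the upper bound is Proposition 3. For $\gamma\le1/8$, we have $J(n^{1/4})\asymp J(n)$, so Proposition 2 applies. The last statement follows by solving for $\varepsilon$. ∎

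**Corollary 1.** If $\mathbb Ee^\ell<\infty$, then $N^*(n,\varepsilon)\asymp n\ln(n/\varepsilon)$. This includes the unfaded Gaussian channel at every SNR. For Nakagami-$m$ fading and fixed $\varepsilon$, $N^*\asymp n\ln n$ if $\gamma<m/8$, and $N^*\asymp n$ if $\gamma>m/8$.

*Proof.* We have $\mathbb Ee^{|\ell|}\le\mathbb Ee^\ell+1$, because $\mathbb Ee^{-\ell}=1$. So $J$ is bounded, and Propositions 2 and 4 match.

For Nakagami fading, $\mathbb Ee^{s\ell}=(1-4\gamma s(1+s)/m)^{-m}$, which is finite at $s=1$ if $\gamma<m/8$. If $\gamma>m/8$, then $\ell$ is a difference of independent Gamma variables, the first with rate less than one. Hence $J(T)\ge T\Pr\{\ell>\ln T\}$ grows polynomially, and $\Lambda$ is bounded. ∎

### A. Insights from the Analysis

- *The threshold.* The value $\gamma=1/8$ is about $-9.03$ dB and corresponds to $P_b=1/3$. It is where $\mathbb Ee^\ell=\mathbb Ee^{8G}$ becomes infinite. Below it, no strategy beats repetition by more than a constant factor.

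- *Reliability at finite SNR.* At a sufficiently small constant rate, $-\ln P_e^*\asymp n^{1-\nu}$. The exponent $1-\nu$ is about $0.48$ at $-5$ dB, $0.79$ at $0$ dB, and $0.98$ at $10$ dB. It measures how the protection of each source grows with the network, and is a finite-SNR counterpart of the diversity order in [1].

- *Fading helps.* A Rayleigh network at $-8$ dB sustains a positive rate, whereas an unfaded network at any fixed SNR does not. The reason is that fading gives each relay a few very reliable observations with which to correct its estimate.

- *Hard decisions are costly.* The proof of Proposition 4 uses the links into the destination only through $\mathbb E|\ell|$ and $P_b$. Suppose that the relays keep only hard decisions on the sources. Their source links are then BSCs, and $\Omega(n\ln(n/\varepsilon))$ relays are needed at every SNR.

### B. Impact of Receiver (Network) CSI

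Call a protocol *two-hop* if the relays do not listen to one another, as in [1], [2]. *Network CSI* means that the destination also knows the source-to-relay gains.

**Proposition 5.** Consider two-hop protocols over Rayleigh fading, at any $\gamma>0$.

(a) Without network CSI, the least number of relays is $\Theta(n\ln(n/\varepsilon))$.

(b) The same holds with network CSI if each relay forwards the XOR of its hard decisions on a fixed set of sources, as in [1].

(c) With network CSI, and sets that depend on the relay's incoming gains, $O(n)$ relays achieve vanishing error probability.

*Proof.* In (a) and (b), the upper bound follows by assigning $O(\ln(n/\varepsilon))$ relays to each source. For the lower bounds, fix any shared randomness and reveal the relay symbols. They are independent given $x$ and any revealed gains, so divergences add. The direct links contribute $n\,\mathbb E\ell$ to the sum in (12) of Lemma 5. It therefore suffices to show that each relay contributes $O(1)$.

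For (a), this follows from Lemma 4(a) and (b), with $w=1/2$, after averaging over $x$.

For (b), consider a relay that combines $d$ sources. Let $\beta_j=1-2Q(\sqrt{2G_j})$, where $Q$ is the Gaussian tail function, and put $\eta=\prod_j\beta_j$. Given the gains, flipping one of these sources, say $i$, yields divergence
$$\eta\ln\frac{1+\eta}{1-\eta}\le\Big(\prod_{j\ne i}\beta_j\Big)\beta_i\ln\frac{1+\beta_i}{1-\beta_i}.$$
By independence and data processing, the mean of the right side is at most $\beta^{d-1}\mathbb E\ell$. The total is at most $d\beta^{d-1}\mathbb E\ell=O(1)$.

For (c), relay $q$ transmits the product of its hard decisions on
$$S_q=\Big\{i:G_{qi}\ge\frac{\gamma}{1+\gamma}\ln n\Big\}.$$
Each source is selected independently with probability $\delta=n^{-1/(1+\gamma)}$. Given selection, its decision errs with probability $\pi\le\frac12n^{-\gamma/(1+\gamma)}$, so $2\delta\pi\le1/n$. The destination maximizes $\sum_q\hat B_q\prod_{i\in S_q}x'_i$ over $x'$.

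Suppose that $x'$ differs from $x$ on a set $A$ of size $k$. The score of $x$ exceeds that of $x'$ by $2\sum_qZ_q$, where
$$Z_q=\hat B_q\,\mathbf 1\{|S_q\cap A|\text{ odd}\}\prod_{i\in S_q}x_i.$$
These variables are independent, $|Z_q|\le1$, and $\mathbb EZ_q^2\le\min\{1,k\delta\}$. Also,
$$\mathbb EZ_q=\frac\beta2(1-2\delta\pi)^n\Big[1-\Big(\frac{1-2\delta(1-\pi)}{1-2\delta\pi}\Big)^k\Big]\ge\frac\beta{16}\min\{1,k\delta\}.$$
By Bernstein's inequality, the error probability is at most
$$\sum_{k\ge1}\binom nk\exp(-cN\min\{1,k\delta\}).$$
This tends to zero for $N=Cn$ with $C$ large. ∎

Thus a positive rate can be obtained through network CSI at any SNR. Without network CSI, it requires overhearing, and overhearing suffices exactly when $\gamma>1/8$.

### C. Nodes That Transmit Several Times

In Gallager's setting, there are no separate relays. Each of the $n$ sources transmits in at most $k$ slots of a fixed schedule, and listens in the other slots. Fading is independent across slots and receivers. We use his result [6] that, over a BSC with fixed crossover probability below $1/2$, $k=O(\ln\ln n)$ lets the destination recover all bits with any fixed positive error probability.

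**Proposition 6.** Over Rayleigh fading and for fixed $\varepsilon\le1/2$, the least sufficient $k$ is $\Theta(1)$ if $\gamma\ge1/8$, and $\Theta(\ln\ln n)$ if $\gamma<1/8$.

*Proof.* Let $\gamma\ge1/8$. Sending each symbol twice gives a channel with LLR $\ell_1+\ell_2$. By (3), its function $J$ is at least
$$\big(\mathbb E\min\{e^\ell,\sqrt T\}\big)^2\ge c(1+\ln T)^2.$$
So $\Lambda$ is bounded, and Theorem 1 gives a protocol with $Ln$ relays for a constant integer $L$. Let each node play $L$ relays. Repeat every doubled symbol $L$ times, so that these relays have independent receptions. A node simulates the receptions of its own symbols. Then $k=2L(L+1)$.

Let $\gamma<1/8$. Gallager's protocol, applied to hard decisions, gives the upper bound. For the lower bound, we use a reduction from [7].

Give each node $v$, and the destination, $k$ independent receptions of every bit in advance. Call the data of node $v$ $Y_v$. In each of its slots, node $v$ publicly announces which of the four maps $\{\pm1\}\to\{\pm1\}$ it would apply to its own bit, given its receptions so far. If the map is constant, each listener simulates its reception with private noise. Otherwise, it uses an unused reception of $x_v$ with the appropriate sign. This reproduces the original protocol in distribution. Fix all private noise and coins so that the error probability remains at most $\varepsilon$.

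The public transcript $M$ has law $\prod_vf_v(M;x)$, where $f_v(M;x)$ is the probability that $Y_v$ is consistent with $M$. For the destination's observation,
$$D(P_x\|P_{x^{(i)}})=k\,\mathbb E\ell+\sum_v\mathbb E_x\ln\frac{f_v(M;x)}{f_v(M;x^{(i)})}.$$
In term $v$, condition on the data of all other nodes. The transcript is then a function of $Y_v$ with at most $4^k$ values, and its level sets are the consistency sets. The conditional expectation is thus the divergence between the laws of this function under $x$ and $x^{(i)}$.

Since $\mathbb Ee^\ell<\infty$, Lemma 4(a) and (c) bound the sum over $i$ by $4^ke^{Ck}$. Lemma 5 now gives
$$nk\,\mathbb E\ell+n4^ke^{Ck}\ge cn\ln n,$$
so $k\ge c\ln\ln n$. ∎

## VI. Conclusion

The number of one-bit relays needed for reliable cooperation is determined, up to constant factors, by one integral of the link's LLR distribution. Under Rayleigh fading, error propagation can be overcome at constant rate without network CSI exactly when $\gamma>1/8$, and the optimal reliability is determined up to a constant factor in the exponent at every SNR.

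These are scaling laws for statistically identical links. Their constants depend on the SNR and have not been optimized. The converses also rely on the limit on the number of symbols per node. The exact value of the best positive rate remains open.

## Appendix: Proofs of Lemmas 1–5

### A. The Soft Correction

**Lemma 1.** Let $0<p\le1/2$, $K=K(p)$, $\varphi=\varphi_p$, and $\rho=\int z^2d\mu\in(0,1)$.

(a) $K\asymp J(1/p)$ and $p(1-p)K\le\rho$.

(b) $\mathbb E_+\varphi=0$, $\mathbb E_-\varphi=1$, $(1-p)\mathbb E_+\varphi^2+p\,\mathbb E_-\varphi^2\le2/K$, and $|\varphi|\le2/(pK)$.

(c) If a bounded function $h(z)$ has means $g_\pm$ and variances $v_\pm$ under the two inputs, then
$$(g_+-g_-)^2\le\frac{K(v_++pv_-)}{1-\rho}.$$

*Proof.* Put $t=4p(1-p)$ and $S=z^2/(1-z^2)$, which is distributed as $\sinh^2(\ell/2)$. Symmetrizing (2) gives $K=4\,\mathbb E[S/(1+tS)]$. Since $tS/(1+tS)\le S/(1+S)=z^2$, we obtain $p(1-p)K\le\rho$.

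Next, $S/(1+tS)$ lies between $\frac12\min\{S,1/t\}$ and $\min\{S,1/t\}$, and $4S\le e^{|\ell|}\le4S+2$. Hence
$$\tfrac12\big(J(1/p)-2\big)\le K\le2J(1/p).$$
Together with $K\ge4\rho$, this proves (a).

Let $\mathbb E_p=(1-p)\mathbb E_++p\,\mathbb E_-$ and $\psi=-2z/(1+(1-2p)z)$. Then $|\psi|\le1/p$, and
$$\mathbb E_p\psi=0,\qquad \mathbb E_p\psi^2=K,\qquad \mathbb E_p[\psi h]=g_--g_+.$$
Taking $h=\psi$ shows that $\mathbb E_+\psi=-pK$ and $\mathbb E_-\psi=(1-p)K$. Part (b) follows from $\varphi=p+\psi/K$ and $p^2K\le1$.

Finally, Cauchy–Schwarz gives
$$(g_+-g_-)^2\le K\operatorname{Var}_ph=K\big[(1-p)v_++pv_-+p(1-p)(g_+-g_-)^2\big].$$
Rearranging and using (a) proves (c). ∎

### B. The One-Bit Encoder

**Lemma 2.** (a) Let $u$ have independent coordinates, let $y$ be fixed, and put $\Delta=u-y$. Suppose that, for all $i$,
$$|\mathbb E\Delta_i|\le2,\qquad \alpha^2\mathbb E|\Delta_i|^3\le3/10,\qquad \alpha^2\mathbb E\|\Delta\|^2\le1/10.$$
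Then the vector $V$ defined by (5) and (6) satisfies $|\mathbb EV_i-\mathbb E\Delta_i|\le3/20$.

(b) If $|X|\le L|\xi|$, where $\xi$ is a sum of $j$ independent uniform signs, then $\mathbb Ee^{t(X-\mathbb EX)}\le e^{2t^2L^2j}$ for all real $t$.

*Proof.* We have $\mathbb E[\hat B\mid B]=\beta B$ and $\mathbb E_\theta[2\sin(a+\theta)\cos(b+\theta)]=\sin(a-b)$. Averaging next over $r$ gives
$$\mathbb EV_i=\frac1\alpha\mathbb E\big[r_i\sin(\alpha\langle r,\Delta\rangle)\big]=\frac{\mathbb E\sin(\alpha\Delta_i)}\alpha\prod_{l\ne i}\mathbb E\cos(\alpha\Delta_l).$$
The first factor is within $\alpha^2\mathbb E|\Delta_i|^3/6\le1/20$ of $\mathbb E\Delta_i$. The product lies between $1-\alpha^2\mathbb E\|\Delta\|^2/2\ge19/20$ and $1$. This proves (a).

For (b), take an independent copy $(X',\xi')$. Jensen's inequality and convexity of $\cosh$ give
$$\mathbb Ee^{t(X-\mathbb EX)}\le\mathbb E\cosh\big(t(X-X')\big)\le\mathbb E\cosh(2tL\xi)\le e^{2t^2L^2j}.\qquad∎$$

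### C. The Alarm Stage

**Lemma 3.** Consider Rayleigh fading with $\nu<1$, and let $\tau=n^{1-\nu}$. Suppose that all listeners have at most $k$ errors, where $k$ is an integer with $1\le k\le n^{\nu(1-\nu)/(1+\nu)}$. Then $O(nk^{-\nu})$ further relays leave any given listener with at most $k/2$ errors, except with probability $e^{-2\tau}$.

*Proof.* We use two groups of $m=\lceil C_2nk^{-\nu}\rceil$ relays each. Put $T=n/k$ and $a=\Pr\{\ell>\ln T\}\asymp T^{-\nu}$. Then $ma\ge cC_2\tau$.

*First group.* Relay $q$ *flags* coordinate $i$ if its LLR for source $i$, multiplied by $y_{qi}$, is below $-\ln T$. Flags are independent. By (3), a wrong coordinate is flagged with probability $a$, and a correct one with probability at most $a/T$. The probability of any flag is therefore at most
$$ka+na/T=2ka\le Cn^{-\nu^2}. \tag{10}$$

A fair coin in the code assigns each relay one of two modes.

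- In mode 1, it uses (5) with $u_q=y_q$ and $\alpha^2=1/(80k)$. We set $A_q=0$.
- In mode 2, it sets $A_q=1$ if it has a flag and its first flagged coordinate $i$ satisfies $r_{qi}=-y_{qi}$. Otherwise it sets $A_q=0$. It transmits $1-2A_q$.

*Second group.* Regard the $m$ symbols $1-2A_q$ as source bits. For a slot in mode 1, each relay of the second group replaces its reception by a private sample of $\ell$. Everyone starts from the all-$(+1)$ estimate of these bits.

Let $p=n^{-\nu^2/4}$. By (10) and Chernoff's bound, there are at most $pm$ alarms, except with probability $e^{-pm}\le e^{-ma}$. Apply Proposition 1 with $m$ sources, $m$ relays, and $p'=a/32$. Its first condition holds because $m\ge n^{3/4}$ and $p^2\ge n^{-1/2}$. Its second holds because $J(1/p)$ is of the order of a positive power of $n$, while $\ln(1/a)=O(\ln n)$. Except with probability $e^{-ma}$, the listener obtains estimates $\hat A_q\in\{0,1\}$ with at most $ma/32$ errors.

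*Update.* With $V_q$ as in (6), the listener takes the signs of
$$s=y+\frac1m\sum_q\Big(2V_q\mathbf 1\{q\text{ in mode 1}\}+\frac8a\hat A_qr_q\Big). \tag{11}$$
Let $s^*$ be the same expression with $A_q$ in place of $\hat A_q$. On the preceding event, $|s_i-s_i^*|\le1/4$ for every $i$.

We now analyze $s^*$ without conditioning on that event. Lemma 2(a) applies because $\|y_q-y\|^2\le8k$. It shows that coordinate $i$ of the first summand has mean within $3/20$ of $y_{qi}-y_i$. Coordinate $i$ of the second summand has mean
$$-\frac{2y_{qi}}a\Pr\{\text{the first flag of }q\text{ is at }i\}=x_i-y_{qi}+o(1),$$
uniformly, by (10) and $T\to\infty$. Hence $x_i\mathbb Es_i^*\ge3/4$.

Let $j=\lfloor k/2\rfloor+1\le k$. If the update fails, there is a set $I$ of $j$ indices for which $\sum_{i\in I}x_is_i^*$ is at least $j/2$ below its mean. Project the two types of summands onto $x$ restricted to $I$. One of the two resulting sums over $q$ must be at least $mj/4$ below its mean, and each is a sum of independent variables.

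For the first type, Lemma 2(b) with $L=4/(\alpha\beta)$ bounds this probability by $\exp(-cmj\alpha^2)\le e^{-c'm}$.

Summands of the second type are bounded by $8j/a$. The flags are independent of $r_q$, so their second moments are at most $(8/a)^2\,j\cdot2ka\le256j^2/a$. Bernstein's inequality gives the bound $e^{-cma}$.

There are at most $n^k=e^{o(\tau)}$ sets $I$. The total failure probability is thus at most $e^{-2\tau}$ for large $C_2$. ∎

### D. The Information in One Relay Symbol

**Lemma 4.** Let $Y_1,\dots,Y_n$ be independent receptions of $x_1,\dots,x_n$. Let $B$ take values in a finite set $\mathcal B$ and be generated from them by a fixed kernel. Write $g_x$ for its law, and define
$$a_i(x)=\sum_{b:\,g_x(b)>0}\frac{\operatorname{Var}_x\big(\Pr_x\{B=b\mid Y_i\}\big)}{g_x(b)}.$$

(a) $\sum_ia_i(x)\le|\mathcal B|-1$.

(b) For $0<w\le1/2$,
$$D(g_x\|g_{x^{(i)}})\le CJ(1/w)\big(a_i(x)+w\,a_i(x^{(i)})\big).$$

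(c) Suppose that $\mathbb Ee^\ell<\infty$ and each $Y_i$ consists of $k$ independent receptions. Then (a) still holds, and $D(g_x\|g_{x^{(i)}})\le e^{Ck}a_i(x)$.

*Proof.* The centered variables $\Pr_x\{B=b\mid Y_i\}-g_x(b)$ are projections of $\mathbf 1\{B=b\}$ onto mutually orthogonal subspaces. Their variances therefore sum to at most $g_x(b)(1-g_x(b))$. Dividing by $g_x(b)$ and summing over $b$ proves (a).

For (b), assume by symmetry that $x_i=+1$. Fix $b$ and put $h(Y_i)=\Pr\{B=b\mid Y_i\}$. This function does not depend on $x_i$. Let $g_\pm$ and $v_\pm$ be its means and variances under the two inputs. The two output laws are mutually absolutely continuous, so we may assume $g_\pm>0$.

Put $u=\ln(g_+/g_-)$. The divergence is the sum over $b$ of
$$d=g_+u-g_++g_-.$$
Because $\mathbb E|\ell|<\infty$, there is a constant $u_0\ge1$ such that $4(1+u)\Pr\{\ell\ge u-\ln2\}\le1$ for all $u\ge u_0$.

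If $u\le u_0$, then $d\le(g_+-g_-)^2/g_-$ and $g_-\ge e^{-u_0}\max\{g_+,g_-\}$. Lemma 1(c) gives
$$d\le\frac{e^{u_0}K(w)}{1-\rho}\Big(\frac{v_+}{g_+}+w\frac{v_-}{g_-}\Big).$$

If $u>u_0$, a change of measure gives
$$\mathbb E_+[h\,\mathbf 1\{\ell<u-\ln2\}]\le e^ug_-/2=g_+/2.$$
By Cauchy–Schwarz, $g_+^2/4\le\mathbb E_+[h^2]\Pr\{\ell\ge u-\ln2\}$. Hence $\mathbb E_+h^2\ge(1+u)g_+^2$, and $v_+/g_+\ge ug_+\ge d$.

Summing over $b$ and using $K(w)\asymp J(1/w)$ proves (b).

For (c), let $A=\mathbb Ee^\ell$. Channel symmetry gives $A=\mathbb Ee^{-2\ell}$. For the LLR $\ell_k$ of $k$ receptions,
$$(g_+-g_-)^2=\big(\mathbb E_+[(h-g_+)(e^{-\ell_k}-1)]\big)^2\le A^kv_+.$$
Also, $\Pr\{\ell_k\ge t\}\le A^ke^{-t}$, so we may take $u_0=Ck$. The two cases above now give $d\le e^{u_0}A^kv_+/g_+$. ∎

### E. A Consequence of Reliable Decoding

**Lemma 5.** Suppose that an observation with laws $P_x$ identifies a uniform $x$ with error probability at most $\varepsilon\le1/2$. Let $p_i$ be the smaller posterior probability of $x_i$ given the observation and $x_{-i}$, and put $\lambda_i=-\ln(4p_i(1-p_i))$.

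With probability at least $1/12$, at least $n/2$ indices satisfy $\lambda_i\ge\ln(n/(48\varepsilon))$. Moreover,
$$\sum_i\mathbb E_xD(P_x\|P_{x^{(i)}})\ge\frac n{24}\ln\frac n{48\varepsilon}, \tag{12}$$
where $\mathbb E_x$ averages over uniform $x$.

*Proof.* Let $\pi$ be the posterior law and $\hat x$ its maximizer. By Markov's inequality, $1-\pi(\hat x)\le3\varepsilon/2\le3/4$ with probability at least $1/3$. Given any such observation, $x=\hat x$ with probability at least $1/4$.

When both events occur, $\pi(x)\ge1/4$ and $\sum_i\pi(x^{(i)})\le3\varepsilon/2$. At least half of the indices then have $\pi(x^{(i)})\le3\varepsilon/n$, and hence $p_i\le12\varepsilon/n$. This proves the first claim.

Apply (8) with prior $p=1/2$, treating the whole observation as one step. This gives $\mathbb E\lambda_i\le\mathbb E_xD(P_x\|P_{x^{(i)}})$. Since $\lambda_i\ge0$, (12) follows. ∎

## References

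[1] M. Di Renzo, M. Iezzi, and F. Graziosi, "On the diversity order and coding gain of multi-source multi-relay cooperative wireless networks with binary network coding," arXiv:1109.4599.

[2] M. Di Renzo, M. Iezzi, and F. Graziosi, "Error performance and diversity analysis of multi-source multi-relay wireless networks with binary network coding and cooperative MRC," arXiv:1303.5310.

[3] M. Xiao and M. Skoglund, "Multiple-user cooperative communications based on linear network coding," *IEEE Trans. Commun.*, 2010.

[4] A. Cano, T. Wang, A. Ribeiro, and G. B. Giannakis, "Link-adaptive distributed coding for multisource cooperation," *EURASIP J. Adv. Signal Process.*, 2008.

[5] A. El Gamal, problem in *Open Problems in Communication and Computation*, T. M. Cover and B. Gopinath, Eds., Springer, 1987, pp. 60–62.

[6] R. G. Gallager, "Finding parity in a simple broadcast network," *IEEE Trans. Inf. Theory*, vol. 34, pp. 176–180, 1988.

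[7] N. Goyal, G. Kindler, and M. Saks, "Lower bounds for the noisy broadcast problem," *SIAM J. Comput.*, 2008.

[8] Y. Yang, S. Kar, and P. Grover, "Graph codes for distributed instant message collection in an arbitrary noisy broadcast network," arXiv:1508.01553.

[9] O. Grossman, B. Haeupler, and S. Mohanty, "Algorithms for noisy broadcast under erasures," arXiv:1808.00838.

[10] P. T. Boufounos, "Universal rate-efficient scalar quantization," *IEEE Trans. Inf. Theory*, 2012.

[11] A. Rahimi and B. Recht, "Random features for large-scale kernel machines," in *Proc. NIPS*, 2007.

[12] P. Mayekar, S. Jha, A. T. Suresh, and H. Tyagi, "Wyner-Ziv estimators for distributed mean estimation with side information and optimization," arXiv:2011.12160.

[13] Y. Han, A. Özgür, and T. Weissman, "Geometric lower bounds for distributed parameter estimation under communication constraints," in *Proc. COLT*, 2018.

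[14] J. Acharya, C. L. Canonne, Z. Sun, and H. Tyagi, "Unified lower bounds for interactive high-dimensional estimation under information constraints," arXiv:2010.06562.

[15] D. Rosenberg and N. Vieille, "On the efficiency of social learning," *Econometrica*, vol. 87, pp. 2141–2168, 2019.
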